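\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\Fuk}{\mathfrak{Fuk}^{\rightarrow}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
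\DeclareMathOperator{\tr}{tr}

\title{Homological Mirror Symmetry for\\
Deformations of Singular Toric del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove homological mirror symmetry for singular toric del Pezzo surfaces and for their $\bQ$-Gorenstein deformations in which the toric boundary keeps a node. The mirror is a mutable Laurent polynomial, regarded as a function on an affine surface containing $(\bC^\times)^2$ and equipped with a B-field. More generally, every log del Pezzo surface with an anticanonical cycle has an algebraic mirror.
\end{abstract}

\section{Introduction}

Homological mirror symmetry \cite{Ko} predicts that the derived category of coherent sheaves on a Fano variety can be recovered from the vanishing cycles of a holomorphic function $W$. Ueda \cite{U} proved this for the five smooth toric del Pezzo surfaces, where $W$ is a Laurent polynomial with general coefficients.

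Once quotient singularities are allowed, there are infinitely many toric del Pezzo surfaces, and many of them deform to surfaces which are not toric. According to Akhtar et al.\ \cite{ACC}, the mirror of such a deformation should be a Laurent polynomial with the same Newton polygon and special coefficients. The two sides are as follows.

Let $N=\bZ^2$, and let $P\subset N_\bR$ be a convex lattice polygon with primitive vertices and with the origin in its interior. Its spanning fan defines a toric del Pezzo surface $X_P$. An edge $E$ of lattice length $\ell_E$ and height $h_E$ gives a chart $\{xy=z^{\ell_E}\}/\mu_{h_E}$, in which the toric boundary is $\{z=0\}$. Choose integers $\bk=(k_E)$ with
$$
 k_E\geq 0,\qquad r_E:=\ell_E-k_Eh_E\geq 0 .
$$
A {\em deformation of type $\bk$} is a nearby fiber $X$ in a projective $\bQ$-Gorenstein deformation of $X_P$ together with its boundary, which near the origin of each chart has the form
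\begin{equation}\label{eq:local}
 \{xy=z^{r_E}g_E(z^{h_E})\}/\mu_{h_E},
 \qquad \deg g_E=k_E,\quad g_E(0)\neq0,
\end{equation}
with boundary $\{z=0\}$. We write $\scX$ for $X$ regarded as a smooth orbifold.

For the mirror, choose general numbers $t_{E,1},\dots,t_{E,k_E}\in\bC^\times$. For each edge take monomial coordinates $(x,y)$ on the torus in which the monomials of $E$ have degree $-h_E$ in $y$. Let $W$ be a general Laurent polynomial with Newton polygon $P$ such that, for all $E$ and $1\leq j\leq h_E$,
\begin{equation}\label{eq:mutable}
 \text{the coefficient of $y^{-j}$ is divisible by }
 \textstyle\prod_{i}(x-t_{E,i})^j .
\end{equation}
Compactify the torus by a smooth refinement of the normal fan of $P$, blow up the points $(x,y)=(t_{E,i},0)$, and remove the strict transform of the toric boundary. Condition \eqref{eq:mutable} says that $W$ is regular on the resulting surface $U$. A {\em B-field} is a class $b\in H^2(U;\bC^\times)$. It twists the directed Fukaya category of vanishing cycles of $W:U\to\bC$ to a category $\Fuk(W,b)$.

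Our main result is:

\begin{theorem}\label{th:main}
Assume that $r_E>0$ for at least one edge. Then for every deformation $X$ of $X_P$ of type $\bk$, there are a B-field $b$ on $U$ and an equivalence of triangulated categories
$$
 D^b\coh(\scX)\cong D^b\Fuk(W,b).
$$
If $\bk=0$, one can take $b$ to be trivial.
\end{theorem}

Ueda's theorem is the case where $X_P$ is smooth and $\bk=0$. If every $k_E$ is as large as possible, $W$ is a maximally mutable Laurent polynomial with general edge coefficients. The hypothesis then says that the general $\bQ$-Gorenstein deformation of $X_P$ is singular. Thus Theorem \ref{th:main} applies to every family of singular, locally $\bQ$-Gorenstein rigid del Pezzo surfaces with a toric degeneration, for example to the 26 such families with $\frac13(1,1)$ points \cite{CH}.

The toric degeneration is not needed for the existence of a mirror. Affine log Calabi--Yau surfaces and nondegenerate functions on them are defined in Section \ref{sec:fuk}.

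\begin{theorem}\label{th:general}
\begin{enumerate}
\item Let $X$ be a del Pezzo surface with quotient singularities. Assume that $|-K_X|$ contains a singular curve which forms a log canonical pair with $X$. Then there are an affine log Calabi--Yau surface $U$, a nondegenerate function $W$ on $U$ and a B-field $b$ such that $D^b\coh(\scX)\cong D^b\Fuk(W,b)$.
\item Conversely, let $W$ be any nondegenerate function on any affine log Calabi--Yau surface, and let $b$ be trivial on the small torus around a node of the boundary. Then $D^b\Fuk(W,b)$ is the derived category of an orbifold surface with a nef and big anticanonical cycle.
\end{enumerate}
\end{theorem}

The proof does not locate individual vanishing cycles. We identify $U$, together with the fiber of $W$ at infinity, with a handlebody on $T^*T^2$ carrying an explicit stop. After the stop is enlarged, the handlebody is mirror to a root stack over a blow-up of a toric surface. Removing the added part of the stop corresponds to descent from this root stack to $\scX$.

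The toric case of Theorem \ref{th:main} is known. See \cite{AKO1,UY,Ab} for early results. In terms of partially wrapped categories it is known in all dimensions \cite{FLTZ,Ku,GS,Zh,GPS2}, and we use this. Auroux, Katzarkov and Orlov \cite{AKO2} treated smooth del Pezzo surfaces. Hacking and Keating \cite{HK} constructed an abstract mirror Lefschetz fibration for every smooth surface with an anticanonical cycle, for one distinguished complex structure in each deformation class. They also predicted that the other complex structures correspond to complexified symplectic classes. The closest work is that of Simeonov \cite{Si}, who extends their theorem to orbifolds, again for the distinguished complex structure. He treats the Laurent polynomial and other complex structures for the hypersurfaces $X_{k+1}\subset\bP(1,1,1,k)$ with $k$ odd. Our theorems concern the algebraic mirror for all polygons, with no restriction to the distinguished complex structure. The handlebody that we use comes from \cite{STW,HK,GL}. See \cite{Va} for mirror symmetry of affine log Calabi--Yau surfaces themselves.

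Two cases are left out. If all $r_E$ vanish, then $X$ is Gorenstein and the mirror has compact fibers, so it has no exact symplectic form. This is the setting of \cite{AKO2}, although Theorem \ref{th:general} still applies if $X$ has a nodal anticanonical curve. We prove nothing about surfaces without an anticanonical cycle.

\section{Derived category of coherent sheaves}\label{sec:coh}

In this section we construct the orbifolds and describe their derived categories in terms of a toric stack. Categories are dg or $A_\infty$ over $\bC$, and all functors, including $\Hom$, are derived.

A {\em seed} is a sequence $e_1,\dots,e_k$ of primitive vectors in $N$, not necessarily distinct. Take a smooth complete fan whose primitive generators $u_1,\dots,u_n$, numbered cyclically and counterclockwise, include all the $e_j$. Let $k_i$ be the number of $j$ with $e_j=u_i$. Let $\ol X$ be the toric surface, with boundary components $\ol D_i$ and $\ol m_i=\ol D_i^2$.

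Choose a point $p_j$ in the open orbit of the divisor belonging to $e_j$. Blow up $p_1,\dots,p_k$ in this order, always on the strict transform of the boundary. We obtain $\pi:\wt X(p)\to\ol X$ and an anticanonical cycle $\sum\wt D_i$ with
$$
 m_i:=\wt D_i^2=\ol m_i-k_i .
$$
A {\em Looijenga pair} is a smooth rational projective surface with a singular nodal anticanonical curve. Every such pair has the above form after blowing up nodes \cite[Proposition 1.3]{GHK1}.

Following \cite{GHK1}, let $\scB$ be $N_\bR\setminus\{0\}$ with the integral linear structure which is standard on each cone, and in which $u_{i-1}+u_{i+1}=-m_iu_i$ across the $i$-th ray. It depends only on the seed. A {\em stacky fan} $\Sigma$ in $\scB$ is a nonempty finite set of integral points on distinct rays, such that the sector between any two consecutive points $v,v'$ develops to a strictly convex cone. We refine the smooth fan so that each point of $\Sigma$ is a multiple of some $u_i$.

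The curves $\wt D_i$ with $u_i$ in the interior of a sector $(v,v')$ form the exceptional chain of a toric resolution of the developed cone. They contract to a point near which the pair is analytically toric \cite[Theorem 4.15]{KM}. Let $\scX(\Sigma,p)$ be the following smooth stack over the contracted surface. Near this point it is the toric stack $[\bC^2/G]$ with $G=N/(\bZ v+\bZ v')$. Along the rest of $\wt D_i$ it is the $l$-th root stack if $lu_i\in\Sigma$. Elsewhere it is a scheme.

\begin{definition}
Let $\rho:\scC\to\scE$ be a functor of pretriangulated categories and let $L\in\scE$. We denote by $\scC[L]$ the category of triples
$$
 (A\in\scC,\ V\in\Perf\bC,\ \varphi:\rho A\to V\otimes L).
$$
We extend $\rho$ to $\scC[L]$ by sending a triple to the fiber of $\varphi$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\scC'=\langle\scC,\Delta\rangle$ be a semiorthogonal decomposition with $\Delta$ exceptional. Let $\rho:\scC'\to\scE$ be a functor which is a quasi-isomorphism on $\Hom(A,\Delta)$ for all $A\in\scC$. Then $\scC'\cong\scC[\rho\Delta]$, compatibly with $\rho$.
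\end{lemma}

\proof
Every object $A'$ lies in a functorial triangle $A'\to A\to V\otimes\Delta$ with $A\in\scC$. Applying $\rho$ to the second arrow gives a functor $\scC'\to\scC[\rho\Delta]$ compatible with $\rho$. By assumption it is fully faithful on $\scC\cup\{\Delta\}$, and these objects generate both sides.
\qed

\medskip
Fix $d\geq2$ divisible by all the numbers $\det(v,v')$. Let $\ol\scX$ and $\wt\scX$ be obtained from $\ol X$ and $\wt X(p)$ by taking the $d$-th root of each boundary component. Their reduced boundaries $\ol\scD$ and $\wt\scD$ are anticanonical, and we write $\rho$ for restriction to them. On either stack there are line bundles $\scO(\sum c_iD_i)$ with $c_i\in\frac1d\bZ$. For a perfect complex $A$ on either boundary, put
\begin{align*}
 \nu_i(c,c')(A)&=\Hom_{\scD_i\cap\scD_{i+1}}\bigl(\scO(cD_i+c'D_{i+1}),A\bigr),\\
 \gamma_i(c_-,c,c_+)(A)&=\Hom_{\scD_i}\bigl(\scO(c_-D_{i-1}+cD_i+c_+D_{i+1}),A\bigr).
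\end{align*}
Here both arguments are restricted to the indicated substack, the labels lie in $\frac1d\bZ$, and {\em we always take $0\leq c<1$}. Let $\scO_{p_j}\in\Perf\ol\scD$ be the skyscraper sheaf with trivial action of the stabilizer.

\begin{proposition}\label{prop:blowup}
There is an equivalence $\Psi:\Perf\ol\scD\to\Perf\wt\scD$ which preserves all the functors $\nu_i$ and $\gamma_i$. There is also an equivalence
$$
 (\Perf\ol\scX)[\scO_{p_1}]\cdots[\scO_{p_k}]\cong\Perf\wt\scX
$$
which takes $\Psi\rho$ to $\rho$.
\end{proposition}

\proof
The two stacks agree over the complement of the points $p_j$, so it is enough to define functors near such a point, say on $\ol D_i$. Let $c,c'$ run through $\frac1d\bZ\cap[0,1)$. Near this point a sheaf on $\ol\scD$ is uniquely of the form $\bigoplus_cG_c\otimes\scO(c\ol D_i)$, with $G_c$ on the coarse curve. Let $\Psi$ send it to $\bigoplus_cG_c\otimes\scO(c\wt D_i)$. This proves the first assertion.

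A vector bundle on $\ol\scX$ is locally a sum of the $\scO(c\ol D_i)$. The direct image of $\scO((c'-c)\wt D_i)$ on $\ol X$ is
$$
 \pi_*\scO(\lfloor c'-c\rfloor\wt D_i)=\scO(\lfloor c'-c\rfloor\ol D_i),
$$
because $\pi_*\scO=\scO$ and $\pi_*\omega=\omega$. This is also the direct image of $\scO((c'-c)\ol D_i)$. Hence $\scO(c\ol D_i)\mapsto\scO(c\wt D_i)$ defines a fully faithful functor $\Phi:\Perf\ol\scX\to\Perf\wt\scX$. It is linear over $\ol X$ and satisfies $\rho\Phi\cong\Psi\rho$.

Let $\Gamma_j$ be the total transform of the $j$-th exceptional curve. By Orlov \cite{Or}, $\Perf\wt X(p)=\langle\pi^*\Perf\ol X,\scO_{\Gamma_1},\dots,\scO_{\Gamma_k}\rangle$. Let $\Delta_j$ be the pull-back of $\scO_{\Gamma_j}$ to $\wt\scX$. We claim that
$$
 \Perf\wt\scX=\langle\Phi(\Perf\ol\scX),\Delta_1,\dots,\Delta_k\rangle .
$$
Pull-back is fully faithful, and $\Hom(\Delta_j,\scO(c\wt D_i))=\Hom(\scO_{\Gamma_j},\scO)=0$. This gives semiorthogonality. Generation can be checked over an affine neighborhood of $p_j$. There the right-hand side contains all pull-backs from $\wt X(p)$. For $0<c<1$ it also contains the cokernel $\scO_{\wt\scD_i}(c\wt D_i)$ of $\scO((c-\frac1d)\wt D_i)\to\scO(c\wt D_i)$. These objects generate the category of the root stack \cite{IU}.

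Since $\Gamma_j\cdot\wt D_i=1$, we have $\rho\Delta_j=\Psi\scO_{p_j}$. The fiber of $\Hom(A,\Delta_j)\to\Hom(\rho A,\rho\Delta_j)$ is
$$
 \Hom(A,\Delta_j\otimes\omega)=\Hom(\Delta_j,A)^\vee[-2],
$$
which vanishes when $A$ lies to the left of $\Delta_j$. Now apply Lemma \ref{lem:glue} $k$ times.
\qed

\medskip
If $u_i$ lies in the sector $(v,v')$, then $du_i$ is a nonnegative integral combination of $v$ and $v'$. Hence there is a morphism $f:\wt\scX\to\scX(\Sigma,p)$. It is locally toric and $f_*\scO=\scO$, so $f^*$ is fully faithful.

\begin{proposition}\label{prop:descent}
The image of $f^*$ consists of the $A\in\Perf\wt\scX$ with the following properties.
\begin{enumerate}
\item $\nu_i(c,c')(\rho A)=0$, unless the homomorphism $N\to\bR/\bZ$ with $u_i\mapsto c$, $u_{i+1}\mapsto c'$ kills $v$ and $v'$. Here $(v,v')$ is the sector containing the cone $(u_i,u_{i+1})$.
\item $\gamma_i(c_-,c,c_+)(\rho A)=0$ whenever $c_-+c_++m_ic=\frac1d$, unless $lu_i\in\Sigma$ and $lc\in\bZ$ for some $l$.
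\end{enumerate}
\end{proposition}

\proof
Condition (1) says that the relative stabilizer of $f$ acts trivially on the fiber of $A$ at each node. We have $\wt\scD_i\cong[\bP^1/\mu_d^2]$. For fixed $c$, the line bundles in (2) are all the linearizations of $\scO_{\bP^1}(1)$ on which the generic stabilizer has weight $c$. So the vanishing in (2) says that the weight $c$ part of $A|_{\bP^1}$ is a sum of shifts of $\scO_{\bP^1}$. Pull-backs therefore satisfy both conditions. For the converse, replace $A$ by the cone of $f^*f_*A\to A$. It remains to show that (1), (2) and $f_*A=0$ imply $A=0$.

Consider a sector, with its toric resolution $\sigma:\wt S\to S$. The $d$-th power map presents $f$ locally as
$$
 [\wt S/\mu_d^2]\to[S/\mu_d^2]\to[\bC^2/G],\qquad
 \bC^2=S/K,\quad K=\ker(\mu_d^2\to G).
$$
Let $\Theta_0$ be the reduced fiber of $\sigma$ over the fixed point. It is a point or a chain of lines. By (2), $A|_{\Theta_0}$ is a sum of shifts of $\scO$ on each line, and hence on the whole chain. Its cohomology is thus its fiber at a node, on which $K$ acts trivially by (1).

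Suppose that this cohomology is nonzero, with top degree $q$. We claim that
\begin{equation}\label{eq:onto}
 R^q\sigma_*A\to H^q(\Theta_0,A|_{\Theta_0})
\end{equation}
is surjective. This is clear if $\Theta_0$ is a point. Otherwise take an exceptional $\bR$-divisor $\Theta$ which is negative on each line of the chain and has positive, rationally independent coefficients. The divisors $\Theta_t=\lceil t\Theta\rceil$ equal $\Theta_0$ for small $t>0$, and they grow by one line $C$ at a time. At the moment when $C$ is added, its coefficient in $t\Theta$ is an integer. Since $C$ has at most two neighbors, $\Theta_t\cdot C<t\Theta\cdot C+2$. So the kernel $\scO_C(-\Theta_t)$ of $\scO_{\Theta_t+C}\to\scO_{\Theta_t}$ has degree at least $-1$, and $H^{q+1}(A\otimes\scO_C(-\Theta_t))=0$. The theorem on formal functions now proves the claim. Taking $K$-invariants in \eqref{eq:onto} contradicts $f_*A=0$.

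Hence $A$ vanishes near every $\Theta_0$. It also vanishes off the boundary, where $f$ is an isomorphism. Finally let $lu_i\in\Sigma$. The parts of $A|_{\wt\scD_i}$ of weight $c$ with $lc\notin\bZ$ are sums of shifts of $\scO$ and vanish at the nodes, so they are zero. Along the rest of $\wt\scD_i$, therefore, $f$ is a root construction whose relative stabilizer acts trivially on the fibers of $A$. The argument for a point $\Theta_0$ shows that $A=0$.
\qed

\section{Fukaya category}\label{sec:fuk}

We begin with the directed Fukaya category. A {\em log Calabi--Yau surface} is the complement $U=Y\setminus D$ for a Looijenga pair $(Y,D)$. It carries a volume form $\Omega$ with simple poles along $D$. A regular function $W$ on $U$ is {\em nondegenerate} if it has a pole along every component of $D$, and its divisor of zeros meets $D$ transversally, away from the nodes. This condition is preserved by blowing up nodes.

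Assume that $U$ is affine and $W$ is nondegenerate. Near $D$, the function $W$ has one of the forms $z^{-h}$, $z_1^{-h_1}z_2^{-h_2}$ or $y/z^h$. So its critical locus is compact, hence finite. If necessary, we perturb $W$ so that its critical points are Morse with distinct values. Let $F$ be a regular fiber with its ends truncated, and let $(C_1,\dots,C_r)$ be a distinguished basis of vanishing cycles. Since $U$ is homotopy equivalent to $F$ with disks attached along the $C_i$,
$$
 H^2(U;\bC^\times)=\operatorname{coker}\Bigl(H^1(F;\bC^\times)\to\bigoplus_iH^1(C_i;\bC^\times)\Bigr).
$$

\begin{definition}
Grade $F$ by $(\Omega/dW)^{\otimes2}$. Represent the $C_i$ by exact curves, and give them gradings, the nontrivial spin structures, and rank one local systems representing $b$. The category $\Fuk(W,b)$ has the $C_i$ as objects. Its morphisms from $C_i$ to $C_j$ are the Floer complex for $i<j$, the scalars for $i=j$, and zero for $i>j$.
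\end{definition}

Its derived category does not depend on the choices \cite{Se}. The Liouville forms on the surface $F$ make up a convex set, so it does not depend on the exact symplectic structure either. For trivial $b$ it is the category used in \cite{U}.

We compute it by means of partially wrapped categories. Let $Z$ be a Weinstein four-manifold with a grading, and let $F\subset\partial Z$ be a Liouville hypersurface. Write $\scC(Z,F)$ and $\scC(F)$ for the categories of functors from the wrapped categories $\scW(Z,F)$ and $\scW(F)$ to $\Perf\bC$. The functor $\scW(F)\to\scW(Z,F)$ induces $\rho:\scC(Z,F)\to\scC(F)$. A closed exact curve $L$ with a local system defines the object $CF(L,-)$ of $\scC(F)$, which we also call $L$. We need the following results of Ganatra, Pardon and Shende \cite{GPS1}.
\begin{itemize}
\item[(W1)] {\em Invariance.} $\scC(Z,F)$ and $\rho$ are unchanged by deformations of the pair.
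\item[(W2)] {\em Stop removal.} Suppose that the core of $F$ is a subgraph of the core of $F'$. Then $\scC(Z,F)$ is the full subcategory of those $A\in\scC(Z,F')$ for which $\rho A$ vanishes on the arcs dual to the remaining edges.
\item[(W3)] {\em Descent and the K\"unneth formula.} Gluing two pairs along $F$ gives the fiber product over $\scC(F)$. The product of $F$ and a disk with three stops gives the category of exact triangles in $\scC(F)$.
\item[(W4)] {\em One thimble.} For a Lefschetz fibration $Z_L$ with fiber $F$ and a single vanishing cycle $L$, the thimble is an exceptional generator. Thus $\scC(Z_L,F)=\Perf\bC$, and $\rho$ sends the generator to $L$.
\end{itemize}
We use these results with a B-field. It enters like a background class, with $\bC^\times$ in place of $\{\pm1\}$: each disk receives a weight depending only on its relative homology class. This does not affect the proofs.

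\begin{lemma}\label{lem:handle}
Let $L$ be a graded circle in the core of $F$. Let $Z'$ be obtained from $Z$ by attaching a Weinstein handle along a negative Reeb push-off of $L$. Regard the value of the B-field on the handle as a local system on $L$. Then $\scC(Z',F)\cong\scC(Z,F)[L]$, compatibly with $\rho$.
\end{lemma}

\proof
The pair $(Z',F)$ is obtained by gluing $(Z,F)$ and $(Z_L,F)$ to the product of $F$ and a disk with three stops. By (W3) and (W4), an object $A'$ consists of $A\in\scC(Z,F)$, $V\in\Perf\bC$ and an exact triangle with terms $\rho A'$, $\rho A$ and $V\otimes L$. To find the direction of the arrows, wrap a Lagrangian $K$ first through the negative push-off of $F$ and then through $F$. The continuation maps are $K''\to K'\to K$, and their cones give $\rho A'\to\rho A\to V\otimes L$.
\qed

\medskip
An exact Lefschetz fibration is obtained from $F\times D^2$, for which $\scC=0$, by attaching such handles along $C_r,\dots,C_1$ \cite{Se,GP}. At each step we may deform $F$ so that its core contains the cycle. So its category $\scC$ is $0[C_r]\cdots[C_1]$. Applying Lemma \ref{lem:glue} to the contravariant Yoneda functor gives
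\begin{equation}\label{eq:directed}
 H^0\scC(U,F)\cong\bigl(D^b\Fuk(W,b)\bigr)^{\mathrm{op}}.
\end{equation}

Next we construct a pair from a seed and a stacky fan $\Sigma$. Let $M$ be the dual lattice of $N$ and let $T=M_\bR/M$. Then $T^*T=T\times N_\bR$, with Liouville form $\langle\xi,d\theta\rangle$. Put $\theta_i=\langle u_i,\theta\rangle$. Choose $\frac1d>\epsilon_1>\dots>\epsilon_k>0$. Let $Z$ be obtained from the disk bundle $D^*T$ by attaching Weinstein handles along the Legendrian circles
$$
 L_j=\{\langle e_j,\theta\rangle=-\epsilon_j,\ \xi\in\bR_{>0}e_j\}.
$$

We recall the description of $\wt X(p)$ as a smooth manifold \cite{Sy,Ev}. Take $(N_\bR/N)\times D^2$. For each $j$, attach a 2-handle along a circle of class $e_j$ in the fiber over the direction $e_j$, with framing $-1$ relative to the fiber. The new boundary is a torus bundle in which $u_{i-1}+u_{i+1}=-m_iu_i$. Divide its base into $n$ arcs, and collapse the circles of class $u_i$ over the $i$-th arc. The result is $\wt X(p)$. Under the identification
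\begin{equation}\label{eq:NM}
 N\cong M,\qquad u\mapsto-\det(u,\cdot),
\end{equation}
the oriented manifold before the collapse is $Z$.

To describe the contact structure on $\partial Z$, take smooth functions $\beta_i:\bR\to\bR$ with $\beta_i(t+1)=\beta_i(t)+k_i$. Cut the cosphere bundle of $T$ along the tori over the rays $u_i$. Reglue it by the cotangent lifts of the coordinate changes $(\theta_{i-1},\theta_i)\mapsto(\theta_i,\theta_{i+1})$ given by
\begin{equation}\label{eq:gluing}
 \theta_{i-1}+\theta_{i+1}=-\ol m_i\theta_i+\beta_i(\theta_i).
\end{equation}
We obtain a contact manifold $\scS_\beta$. The possible $\beta$ form a convex set, so Gray's theorem identifies all the $\scS_\beta$. We use two choices.

The {\em linear} choice is $\beta_i(t)=k_it$. Then the symplectization of $\scS_\beta$ is the Lagrangian torus bundle over $\scB$. In particular $\scS_\beta$ is tight, since its universal cover embeds in $(\bR^3,\cos z\,dx+\sin z\,dy)$.

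In the {\em staircase} choice, $\beta_i$ vanishes on $[0,1-\frac1d]$, increases by one near $1-\epsilon_j$ for each $j$ with $e_j=u_i$, and is otherwise locally constant on $[0,1]$. Then $\scS_\beta$ differs from the cosphere bundle by Dehn surgery in standard neighborhoods of the $L_j$. By the smooth description above, the coefficient is $-1$ relative to the torus framing, which is the contact framing. The new solid tori are tight, and a tight solid torus with two longitudinal dividing curves is unique \cite{Ho}. So the surgeries are Legendrian, and $\scS_\beta=\partial Z$.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, with $\chi'>0$ where $0<\chi<1$. In the linear model, over the ray through $(1-s)v+sv'$ in a sector $(v,v')$, put
$$
 w_\Sigma=(1-\chi(s))e^{2\pi i\langle v,\theta\rangle}+\chi(s)e^{2\pi i\langle v',\theta\rangle}.
$$
Let $F_\Sigma\subset\partial Z$ be the surface $\{w_\Sigma>0\}$ with its ends truncated. By Lemma \ref{lem:core} in the Appendix, it is a Liouville hypersurface. Its core $\Lambda_\Sigma$ consists of the circles $\langle v,\theta\rangle=0$ over the rays of $\Sigma$ and the segments $\langle v,\theta\rangle=\langle v',\theta\rangle=0$ over the sectors.

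Write $F_d$ and $\Lambda_d$ in the case of the stacky fan $\{du_i\}$. Then $\Lambda_\Sigma\subset\Lambda_d$. Near the ray $u_i$ the function defining $F_d$ depends only on $\theta_i$. So $F_d$ is defined in every $\scS_\beta$, and also in $\partial D^*T$. It is a union of annuli around the circles $\theta_i=c$ and bands around the segments $(\theta_i,\theta_{i+1})=(c,c')$, where $c,c'\in\frac1d\bZ\cap[0,1)$.

Let $\nu_i(c,c')$ be the arc across such a band. On the universal cover of the annulus $\theta_i=c$, regard $\theta_{i-1}$ and $\theta_{i+1}$ as real numbers related by \eqref{eq:gluing}. Bands are attached at $\theta_{i-1}\in\frac1d\bZ$ on one side and at $\theta_{i+1}\in\frac1d\bZ$ on the other. Let $\gamma_i(c_-,c,c_+)$ be the arc which joins the boundary intervals
$$
 c_--\tfrac1d<\theta_{i-1}<c_-\qquad\text{and}\qquad c_+-\tfrac1d<\theta_{i+1}<c_+ .
$$

\begin{theorem}[\cite{FLTZ,Ku,GS,GPS2}]\label{th:toric}
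There are equivalences $\Perf\ol\scX\cong\scC(D^*T,F_d)$ and $\Perf\ol\scD\cong\scC(F_d)$, compatible with $\rho$. The skyscraper sheaves of weight zero on the open orbit of $\ol D_i$ correspond to the rank one local systems on the circle $\theta_i=0$. Up to shift, evaluation on the arcs $\nu_i$ and $\gamma_i$ gives the functors of the same names.
\end{theorem}

We explain how the last assertion is read off. The category $\scC(D^*T,F_d)$ is that of constructible sheaves on $T$ with microsupport at infinity in $\Lambda_d$. An ample line bundle $\scO(\sum a_i\ol D_i)$ corresponds, up to shift, to the direct image of the constant sheaf on the open polygon $\{\theta_i<a_i\}$. Restriction to a toric stratum corresponds to microlocalization \cite{GS}. The microstalk on an edge of $\Lambda_d$ is spanned by the lattice translates of the polygon whose microsupport contains that edge. This gives the assertion for the $\nu_i$, and for the $\gamma_i$ which are dual to edges.

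The other arcs are reached by moving an end across a band. In the category of the annulus, $\gamma_i(c_-,c,c_++\frac1d)$, $\gamma_i(c_-,c,c_+)$ and $\nu_i(c,c_+)$ form a nonsplit triangle. The functors do too, by the structure sequence of the node in $\ol\scD_i$. The relevant morphism spaces are one-dimensional, so the two triangles agree.

\begin{theorem}\label{th:model}
Let $b$ be a B-field on $Z$ supported on the handles. Let $p_j$ be the point which corresponds under Theorem \ref{th:toric} to its value on the $j$-th handle. Then
$$
 \scC(Z,F_\Sigma)\cong\Perf\scX(\Sigma,p).
$$
\end{theorem}

\proof
Take the staircase model first. If $e_j=u_i$, then $L_j$ is a negative push-off of the circle $\theta_i=0$ in $F_d$, and later handles are closer to $F_d$. Lemma \ref{lem:handle}, Theorem \ref{th:toric} and Proposition \ref{prop:blowup} give
$$
 \scC(Z,F_d)\cong(\Perf\ol\scX)[\scO_{p_1}]\cdots[\scO_{p_k}]\cong\Perf\wt\scX .
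$$
Evaluation on the arcs $\nu_i$, $\gamma_i$ becomes the functors $\nu_i$, $\gamma_i$ on $\wt\scD$.

Now deform $\beta$ to the linear choice. By Lemma \ref{lem:core}, this moves $F_d$ through Liouville hypersurfaces in $\partial Z$. The labeled arcs move continuously. By (W1), the same statements hold in the linear model.

There \eqref{eq:gluing} reads $\theta_{i-1}+\theta_{i+1}=-m_ic$. So the arcs dual to the edges of the circle $\theta_i=c$ are the $\gamma_i(c_-,c,c_+)$ with $c_-+c_++m_ic=\frac1d$. Hence the arcs dual to the edges of $\Lambda_d$ outside $\Lambda_\Sigma$ are exactly those listed in Proposition \ref{prop:descent}. The theorem follows from that proposition and (W2).
\qed

\section{The mirror function}

In this section we identify $(Z,F_\Sigma)$ with the pair defined by a regular function. Fix a seed. We write $(Y,D)$ for a pair $\wt X(t)$ when it is used on the symplectic side, and $U=Y\setminus D$.

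Developing $\scB$ gives vectors $u_i$, $i\in\bZ$, with $\det(u_i,u_{i+1})=1$ and $u_{i-1}+u_{i+1}=-m_iu_i$. They satisfy $u_{i+n}=\mu u_i$ for some $\mu\in SL_2(\bZ)$. We lift them to the universal cover of $N_\bR\setminus\{0\}$, so that $\arg u_i$ increases.

Call $A=\sum a_iD_i$ {\em positive} if all $a_i>0$ and the numbers $A\cdot D_i$ are nonnegative and not all zero. For such $A$, put $q_i=a_iu_{i+1}-a_{i+1}u_i$. Then
\begin{equation}\label{eq:edges}
 \det(u_i,q_{i-1})=\det(u_i,q_i)=a_i,\qquad q_i-q_{i-1}=-(A\cdot D_i)u_i .
\end{equation}
Lift the segment $[q_{i-1},q_i]$ to the half-plane $\Pi_i=\{\arg u_i<\arg\xi<\arg u_i+\pi\}$. These segments form a locally convex polygonal line. By a {\em convex polygon} in $\scB$ we mean a closed polygonal line which meets each ray once, has at least one vertex, and is strictly convex at its vertices.

\begin{lemma}\label{lem:polygon}
The above line descends to a convex polygon $Q_A$ in $\scB$. After refining the smooth fan, every convex polygon with integral vertices is $Q_H$ for a positive integral divisor $H$.
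\end{lemma}

\proof
In both situations we have a $\mu$-invariant, locally convex polygonal line with infinitely many vertices. Suppose that its argument is bounded in one direction. Then $\mu$ preserves the limiting ray, so $\tr\mu\geq2$. A tail of the line lies in a narrow sector. For a vertex $q$ far along this tail, there is a linear function $l$ with $l(q)=1$ and $l<1$ on the rest of the tail. Then $\tr\mu=l(\mu q)+l(\mu^{-1}q)<2$, a contradiction.

Hence $\arg u_i$ is unbounded in both directions, and the developing map identifies the universal covers of $\scB$ and $N_\bR\setminus\{0\}$. This proves the first assertion. For the second, refine the fan so that every lifted edge of the polygon is parallel to some $u_i$ and lies in $\Pi_i$. Let $h_i$ be the maximum of $\det(u_i,\cdot)$ on the part of the lifted polygon in $\Pi_i$. It is a positive integer, and \eqref{eq:edges} shows that $H=\sum h_iD_i$ gives the polygon.
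\qed

\begin{lemma}\label{lem:exist}
Let $H$ be a positive integral divisor, and let the points $t$ be general. Then $U$ is affine, and a general element of $H^0(Y,\scO(H))$ is a nondegenerate function with polar divisor $H$.
\end{lemma}

\proof
The divisor $H$ is nef and $H^2>0$. So $U$ is the minimal resolution of an affine surface with Du Val singularities, and $D$ supports an effective divisor which is positive on every $D_i$ \cite[\S6]{GHK1}. For general $t$ there are no $(-2)$-curves in $U$ \cite{GHK2}, so $U$ is affine.

A line bundle on $D$ of nonnegative, nonzero multidegree has a section with simple zeros away from the nodes. Indeed, we may choose the zeros so that the product of their coordinates has any given value in $\operatorname{Pic}^0D=\bC^\times$. Such a section of $\scO(H)|_D$ lifts to $Y$, because $H^1(Y,K_Y+H)=0$ by the Kawamata--Viehweg theorem.
\qed

\medskip
Now let $U$ be affine, and let $W$ be any nondegenerate function with polar divisor $H=\sum h_iD_i$. The fibers of $W$ are not compact, so $H$ is positive. Let $\Sigma$ be the set of vertices of $Q_H$. Blowing up nodes changes neither $U$ nor $Q_H$, so we may assume that the smooth fan contains the rays of $\Sigma$.

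\begin{proposition}\label{prop:compare}
The Liouville pair $(U,F)$ of $W$ is deformation equivalent to $(Z,F_\Sigma)$. The equivalence preserves the gradings and takes the small torus around a node of $D$ to a torus isotopic to $T$.
\end{proposition}

\proof
Add to $H$ a small multiple of an effective ample divisor supported on $D$. This gives an ample $\bQ$-divisor $A=\sum a_iD_i$ close to $H$. Let $z_i$ denote local equations of the $D_i$. By a {\em datum} we mean a one-form $\lambda$ on $U$ and a smooth complex function $w$ on a punctured neighborhood of $D$, such that:
\begin{itemize}
\item $\lambda+\sum\frac{a_i}{2\pi}d\arg z_i$ and $g=w\prod z_i^{h_i}$ extend smoothly across $D$;
\item $d\lambda$ is symplectic on $Y$, and the $D_i$ are positively oriented symplectic surfaces which meet orthogonally;
\item the zeros of $g|_D$ are nondegenerate, positive and away from the nodes.
\end{itemize}
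Choose a function $\phi$ on $U$ such that $\phi+\sum h_i\log|z_i|$ is smooth. Let $U_C=\{\phi\leq C\}$. Let $F_C$ be the part of $\{w>0\}\cap\partial U_C$ outside small neighborhoods of the zeros of $g|_D$. By Lemma \ref{lem:datum} in the Appendix, $(U_C,F_C)$ is a Liouville pair for large $C$, and a path of data gives a deformation of pairs. We exhibit both pairs in the proposition as data and then join them.

{\em Step 1: the holomorphic datum.} Take a positively curved metric on $A$, and let $\lambda$ be the primitive of its K\"ahler form $\omega$ given by the potential on $U$. We may prescribe the local potential near finitely many points up to a constant. To do so, add a small logarithmic pole at the point and take the regularized maximum with the desired potential minus a large constant. Thus we can assume that $\omega$ is standard near the nodes. We can also assume that the potential on $U$ is $-a\log|z|+|y|^2+|z|^2$ near each point where $W=y/z^h$. Then $(\lambda,W)$ is a datum.

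Remove the balls $h|y|^2+|z|^2<\eta^2$ from $\{|W|\leq e^C\}$. The function $h|y|^2+|z|^2$ generates a circle action preserving $W$, so it is preserved by symplectic parallel transport. For small $\eta$ it strictly decreases along the Liouville flow in the balls. Taking $\phi=\log|W|$ outside smaller balls, we see that what remains is an exact Lefschetz fibration (after perturbing $W$), with fiber $F_C$ and with the same completion as $U_C$. So this datum gives $(U,F)$.

{\em Step 2: the toric datum.} The completion of $Z$ contains the torus bundle over $\scB$. By \eqref{eq:edges}, $Q_A$ has $n$ edges, and consecutive primitive conormals form a basis. The symplectic cut along $Q_A$ is therefore a closed symplectic manifold $(Y',\omega')$ with a cycle of spheres $D'=\sum D'_i$. In the toric coordinates $z'_i$, the Liouville form $\lambda'$ differs from $-\sum\frac{a_i}{2\pi}d\arg z'_i$ by a smooth form. So $[\omega']$ is dual to $\sum a_iD'_i$. The torus fibers have Maslov class zero, so $D'$ is anticanonical.

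Put $w'=e^{\phi'}w_\Sigma$, where $\phi'$ is torus invariant and $\phi'+\sum h_i\log|z'_i|$ is smooth. Since $A$ is close to $H$, the $i$-th edge of $Q_A$ is close to the segment $[q_{i-1},q_i]$ of $Q_H$. Over this edge, $w_\Sigma$ involves only the characters $q_{i-1}$ and $q_i$. By \eqref{eq:edges}, both have weight $-h_i$ under the rotation of $z'_i$. So $g'=w'\prod(z'_i)^{h_i}$ is smooth.

On $D'_i$, the function $g'$ vanishes where $\chi=\frac12$ and the two characters are opposite. These are $H\cdot D_i$ nondegenerate zeros of the same sign. They are positive, since their signed count is the degree $H\cdot D_i$. Thus $(\lambda',w')$ is a datum on $(Y',D')$, and the Liouville flow identifies its pair with $(Z,F_\Sigma)$.

{\em Step 3: the path.} Both $Y$ and $Y'$ are obtained from $Z$ by collapsing the circles of class $u_i$ over consecutive arcs, where we use \eqref{eq:NM}. The two systems of arcs differ by an isotopy of the base circle. So there is a diffeomorphism $Y\to Y'$ which matches the classes $[D_i]$ and $[D'_i]$, and hence also the symplectic classes.

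We apply the Torelli theorem of Li and Mak \cite[Theorem 1.4 and \S2.2]{LM}. It says that, given such a diffeomorphism, one can identify $(Y',D')$ with $(Y,D)$ so that $\omega$ and $\omega'$ are joined by cohomologous symplectic forms $\omega_t$, for which the $D_i$ are symplectic and meet orthogonally. By uniqueness of tubular neighborhoods, we may assume after an isotopy preserving $D$ that $z'_i/z_i$ is smooth and nowhere zero. Then $\lambda'-\lambda$ is smooth on $Y$. Choose primitives $\eta_t$ of $\omega_t-\omega$ on $Y$ with $\eta_0=0$ and $\eta_1=\lambda'-\lambda$. The data $(\lambda+\eta_t,W)$ join $(\lambda,W)$ to $(\lambda',W)$.

It remains to join the sections $g$ and $g'$ of $\scO(H)|_D$. First move their zeros so that they coincide, and make the sections agree near the zeros. The only obstruction is then the class of $g'/g:D\to\bC^\times$ in $H^1(D;\bZ)=\bZ$. There is at least one zero. Moving it once around the annulus $D_i\setminus\{\text{nodes}\}$ changes this class by $\pm1$, so the obstruction can be removed.

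Finally, the small torus at a node of $D'$ is a fiber over $\scB$, so it is isotopic to $T$. The map $H^1(Z;\bZ)\to H^1(T;\bZ)$ is injective, so a grading is determined by the Maslov class of this torus. That class is zero for both gradings.
\qed

\medskip
We can now compare the two sides.

\begin{theorem}\label{th:hms}
Let $W$ and $\Sigma$ be as above. For every B-field $b$ which is trivial on the small torus at a node, there is a $p$ such that
$$
 D^b\coh\scX(\Sigma,p)\cong D^b\Fuk(W,b).
$$
Every $p$ occurs for some $b$.
\end{theorem}

\proof
The B-fields trivial on $T$ are those which can be supported on the handles of $Z$. Combine \eqref{eq:directed}, Proposition \ref{prop:compare} and Theorem \ref{th:model}. Duality identifies $D^b\coh\scX(\Sigma,p)$ with its opposite. The values of $b$ on the handles are arbitrary, so every $p$ occurs.
\qed

\proof[Proof of Theorem \ref{th:general}]
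As on a toric stack, the anticanonical cycle of $\scX(\Sigma,p)$ is positive on all its components if and only if $\Sigma$ is the set of vertices of a convex polygon. It is then nef and big. So (2) follows from Theorem \ref{th:hms}.

In (1), the singularities of $X$ on the curve lie at nodes, where the pair is toric, and the other singularities are Du Val \cite[\S4.1--4.2]{KM}. By the McKay correspondence \cite{IU}, resolving the latter does not change $D^b\coh(\scX)$. The minimal resolution of $X$ is a Looijenga pair. So the partially resolved orbifold is some $\scX(\Sigma,p)$, and $\Sigma$ is the set of vertices of a convex polygon because $-K_X$ is ample. Lemmas \ref{lem:polygon} and \ref{lem:exist} provide $U$ and $W$, and Theorem \ref{th:hms} applies.
\qed

\proof[Proof of Theorem \ref{th:main}]
Let $u_E$ be the primitive vector with $\det(u_E,\cdot)=h_E$ on $E$. Take the seed in which $u_E$ occurs $k_E$ times, and a smooth fan containing all the $u_E$. By \eqref{eq:NM}, the surface $U$ of the Introduction is $Y\setminus D$, and the monomial with exponent $v$ has a pole of order $\det(u_i,v)$ along $D_i$.

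Put $h_i=\max_P\det(u_i,\cdot)$. Then $H\cdot D_i$ is $r_E$ if $u_i=u_E$, and is zero otherwise. So $H$ is positive. The function $W$ is a general section of $\scO(H)$, so Lemma \ref{lem:exist} and Theorem \ref{th:hms} apply. As in the previous proof, resolve the Du Val points of $X$ off the boundary. It remains to show that the resulting orbifold is $\scX(\Sigma,p)$ for some $p$.

On the local model \eqref{eq:local}, the map $(|x|^2-|y|^2,|z|)$ is a torus fibration which deforms the toric one. For general $g_E$ it has $k_E$ nodal fibers. Their vanishing cycle is the orbit of $(e^{i\tau}x,e^{-i\tau}y,z)$, which has class $\pm u_E$. For special $g_E$, the resolution is diffeomorphic to the general model by simultaneous resolution. Outside these local models the deformation is smoothly trivial. So the complement of the boundary is built from the same handles, in the same cyclic order, as $Z$.

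Between the handles of two adjacent edges, the circle collapsed along the boundary is their common vertex in $P$. By \eqref{eq:edges}, this vertex equals $q_i$ in the chart of any cone $(u_i,u_{i+1})$ between the two edge directions. Thus the collapsed circles are the vertices of $Q_H$, up to an isotopy of the base circle. These vertices are primitive.

Subdivide the corners in the same way on both sides. We obtain a Looijenga pair over $X$ and a diffeomorphism from it to $\wt X(p)$ which matches the classes of the boundary components. Such pairs are deformation equivalent \cite[Theorem 5.14]{Fr}. The pairs $\wt X(p)$ realize all period points, so by the Torelli theorem \cite{GHK2} every pair in their deformation class is one of them. Contracting the chains again proves the claim. If $\bk=0$ there are no handles, and $b$ is trivial.
\qed

\section{Appendix}

We give here the two local computations used above.

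\begin{lemma}\label{lem:core}
The surface $F_\Sigma$ is a Liouville hypersurface with core $\Lambda_\Sigma$. The surfaces $F_d\subset\scS_\beta$ form a family of Liouville hypersurfaces.
\end{lemma}

\proof
Use the contact form $\alpha=2\pi\langle\xi,d\theta\rangle$ over the polygon with vertices $\Sigma$, whose corners we round where $\chi$ is constant. Near the ray of $v$, the surface is a union of annuli $\langle v,\theta\rangle=0$. They are invariant under a circle action $\partial_y$, and $d\alpha$ restricts to $d(\alpha(\partial_y))\wedge dy$. This is an area form as long as $\alpha(\partial_y)$ has nonzero derivative across the annuli. We can arrange this by rescaling $\alpha$. We can do the same smoothly in $\beta$, because \eqref{eq:gluing} preserves the circle action. The Liouville flow fixes the central circles and points away from them.

Over a sector, put $\delta=2\pi\langle v'-v,\theta\rangle$ and $g=1-\chi+\chi e^{i\delta}$. On the surface we have $2\pi\langle v,\theta\rangle=-\arg g$. So $(s,\delta)$ are local coordinates, and
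$$
 \alpha=s\,d\delta-d\arg g,\qquad d\alpha=ds\wedge d\delta .
$$
The Liouville flow is
$$
 \dot s=s-\operatorname{Re}\frac{\chi e^{i\delta}}{g},\qquad
 \dot\delta=\frac{\chi'\sin\delta}{|g|^2}.
$$
The term $-d\arg g$ dominates on small circles around the punctures $g=0$, so the flow leaves the truncated surface there. The segments $\delta=0$ are invariant, and $\cos\delta$ never increases. Away from these segments, $\cos\delta$ is stationary only where $\delta=\pi$ or $\chi\in\{0,1\}$. There, except on the central circles, $\dot s$ is nonzero and points toward $\chi=\frac12$. So every orbit outside $\Lambda_\Sigma$ leaves the truncated surface.
\qed

\begin{lemma}\label{lem:datum}
For a datum $(\lambda,w)$ and large $C$, the pair $(U_C,F_C)$ is a Liouville pair. The choices can be made uniformly in compact families.
\end{lemma}

\proof
Put $\omega=d\lambda$, and for one-forms put $\{\zeta,\zeta'\}=\zeta\wedge\zeta'\wedge\omega/\omega^2$. Let $r$ be the distance to $D$. Since $D_i$ is symplectic,
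$$
 \{d\log|z_i|,d\arg z_i\}\geq\text{const}\cdot|z_i|^{-2}>0 .
$$
At a node, orthogonality bounds the pairings between logarithmic forms of the two branches by $O((|z_1|+|z_2|)/|z_1z_2|)=O(r^{-1})$. Pairings which involve a smooth form are also $O(r^{-1})$.

Up to smooth forms, $d\phi=-\sum h_i\,d\log|z_i|$ and $\lambda=-\sum\frac{a_i}{2\pi}d\arg z_i$. Away from the zeros of $g$, we also have $d\arg w=-\sum h_i\,d\arg z_i$ up to a smooth form. So $\{d\phi,\lambda\}$ and $\{d\phi,d\arg w\}$ are positive of order $r^{-2}$ near $D$. The first inequality says that the Liouville field points out of $U_C$. The second says that $F_C$ is a symplectic surface.

Near a zero of $g|_{D_i}$, the functions $(g,z_i)$ are coordinates, and $F_C$ is given by $\arg g=h_i\arg z_i$ and $|g|\geq\eta$. Since the zero is positive, $\arg z_i$ decreases along the oriented boundary circle. On this circle
$$
 \lambda=\Bigl(-\frac{a_i}{2\pi}+O(\eta+|z_i|)\Bigr)d\arg z_i,
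$$
which is positive for small $\eta$ and large $C$. So $F_C$ is a Liouville domain. All the estimates are uniform in compact families.
\qed

\end{document}
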